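\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\nang}{\mathscr{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
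\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\title{The $n$-angulations of commutative Noetherian local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine all $n$-angulations of the category of finitely
  generated free modules over a commutative Noetherian local ring, for
  every $n \geq 3$ and every suspension. For the identity suspension
  we decide which of them are algebraic and which are topological.
  Other suspensions give pre-$n$-angulated categories that are not
  $n$-angulated, for every even $n$. They also give $4$-angulated
  categories with split idempotents that are not cluster tilting
  subcategories of any triangulated category, which answers a question
  of Kvamme.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite{BJT}, Bergh, Jasso and Thaule considered a commutative local
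ring $R$ whose maximal ideal $\m=(p)\neq 0$ has square zero. Extending
a theorem of Muro, Schwede and Strickland \cite{MSS}, they showed that
the sequence
\[
  R \xrightarrow{p} R \xrightarrow{p} \cdots \xrightarrow{p} R
  \xrightarrow{p} R
\]
generates an $n$-angulation, in the sense of Geiss, Keller and
Oppermann \cite{GKO}, of the category of finitely generated free
modules. Here the suspension is the identity, and $2p=0$ is required
when $n$ is odd. They also proved that the result is not algebraic if
$n$ is odd and $2\neq0$. For even $n$ their method gives no answer.

Several related results are known. For $n=3$ and the identity
suspension, Hovey and Lockridge \cite{HL} classified the commutative
rings whose projective modules admit a triangulation. Lin \cite{L1,L2}
constructed $n$-angulations from periodic resolutions; this covers
$k[x]/(x^\ell)$ for even $n$ and recovers the examples above. Over a
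perfect field, Jasso and Muro \cite{JM} classified the $n$-angulations
with a dg enhancement on the projective modules of a
finite-dimensional algebra. Without an enhancement, the difficulty lies
in the mapping cone axiom (N4). This axiom is now known to be
independent of the others for $n=3$ \cite{CILLSZ}, for $n=9$
\cite{HHZ} and for all multiples of three \cite{DM2}.

In this paper we solve the existence and classification problem for
all commutative Noetherian local rings, all $n$ and all suspensions. A
suspension is given by an automorphism $\sigma$ of $R$. Leaving aside
the trivial case of a field, we show in Theorem \ref{thm:main} that an
$n$-angulation exists if and only if $R$ has finite length $\ell$ and
principal maximal ideal $\m=(p)$, either $n$ is even or $\ell=2$, and
\[
  \sigma\equiv\id \pmod{\m^{\mu}}, \qquad
  \sigma(p)\equiv(-1)^n p \pmod{\m^{\mu+1}}, \qquad
  \text{where } \mu=\lfloor \ell/2\rfloor .
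\]
The $n$-angulations are then parametrized by the units of $R/\m^\mu$.
The main theorem of \cite{BJT} is the existence statement for $\ell=2$
and $\sigma=\id$. We classify the pre-$n$-angulations too, and find
that (N4) can fail for every even $n$, already over
$\mathbb{F}_2[x]/(x^4)$. Our main tool is a general criterion: over a
self-injective Artin algebra of finite representation type, it is
enough to test (N4) on almost split morphisms.

For the identity suspension, we prove that these categories are
algebraic precisely when $n$ is even or $2=0$ in $R$, and that
otherwise they are not even topological. In particular, the examples
of \cite{BJT} are algebraic for all even $n$.

Kvamme \cite{K} proved that every weakly idempotent complete algebraic
$n$-angulated category is a cluster tilting subcategory of a
triangulated category, and asked whether the word ``algebraic'' can be
omitted \cite[Question 2]{K}. We show that it cannot. A counterexample
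with $n=4$ is given by $R=\mathbb{Q}[x]/(x^9)$ and $\sigma(x)=x+x^5$.
The idea of producing exotic structures by twisting the suspension
appears for $n=3$ in work of D\'iaz Cabrera and Muro \cite{DM1}; see
also \cite{HeLe}.

Section \ref{sec:pre} recalls the axioms and expresses them through
periodic complexes. The criterion for (N4) is proved in Section
\ref{sec:cone}, and the main theorem in Section \ref{sec:main}.
Section \ref{sec:classes} counts the $n$-angulations and gives
examples. Section \ref{sec:algebraic} is about algebraic and
topological models, and Section \ref{sec:ambient} about Kvamme's
question.

\section{Preliminaries}
\label{sec:pre}

Fix $n\geq3$, an additive category $\C$ and an automorphism $\Sigma$ of
$\C$. We use the terminology of \cite[Section 2]{BJT} for
$n$-$\Sigma$-sequences
\[
  A_1 \xrightarrow{\alpha_1} A_2 \xrightarrow{\alpha_2} \cdots
  \xrightarrow{\alpha_{n-1}} A_n \xrightarrow{\alpha_n} \Sigma A_1 .
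\]
Thus the left rotation has the maps
$\alpha_2,\dots,\alpha_n,(-1)^n\Sigma\alpha_1$, and the \emph{trivial}
sequences are $A\xrightarrow{1}A\to0\to\cdots\to0\to\Sigma A$ and its
rotations. A class $\nang$ of such sequences, called \emph{$n$-angles},
is a \emph{pre-$n$-angulation} if it satisfies the first three of the
following axioms, and an \emph{$n$-angulation} if it satisfies all
four.
\begin{itemize}
\item[\textbf{(N1)}] $\nang$ is closed under isomorphisms, direct sums
  and direct summands, and contains
  $A\xrightarrow{1}A\to0\to\cdots\to0\to\Sigma A$ for all $A$. Every
  morphism is the first map of an $n$-angle.
\item[\textbf{(N2)}] $\nang$ is closed under left rotation and its
  inverse.
\item[\textbf{(N3)}] Every commutative square between the first maps
  of two $n$-angles extends to a morphism of $n$-$\Sigma$-sequences.
\item[\textbf{(N4)}] The extension in (N3) can be chosen with its
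  mapping cone in $\nang$.
\end{itemize}
We need the following facts about pre-$n$-angulations from
\cite[Lemma 1.4 and Proposition 1.5]{GKO}. All $n$-angles are exact.
If an exact sequence has a morphism to an $n$-angle whose first two
components are isomorphisms, then it is an $n$-angle. No
pre-$n$-angulation properly contains another.

In the rest of this section and in the next, $\C$ is the category of
finitely generated projective modules over a self-injective Artin
algebra $\Lambda$. Let $\D$ be the homotopy category of exact complexes
over $\C$, with differentials of degree $+1$. The functor
$X\mapsto\Ker(X_1\to X_2)$ is an equivalence from $\D$ to the stable
module category of $\Lambda$; see \cite{Bu}. In particular, chain maps
that agree in degree $1$ are homotopic. Since all terms are projective
and injective, a chain map given in an interval of at least two
degrees extends to all degrees. For a graded map $s$ of degree $-1$ we
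write $\partial s=ds+sd$.

Define an operation $G$ on complexes and graded maps by
\[
  (GX)_i=\Sigma^{-1}X_{i+n}, \qquad (Gs)_i=\Sigma^{-1}s_{i+n},
\]
with no sign on the differential. It induces an automorphism of $\D$.
We call a complex or a graded map \emph{periodic} if it is strictly
fixed by $G$. Exact $n$-$\Sigma$-sequences and their morphisms are the
same as periodic exact complexes and periodic chain maps. The cone in
(N4) is the usual cone $C(f)$, and the left rotation of $X$ is
isomorphic to $X[1]$ by a change of signs.

If $X$ and $Y$ are periodic, then \emph{every graded map
$s\colon X\to Y$ has the form $Gt-t$}: choose $t$ freely in $n$
consecutive degrees and solve recursively in both directions.

\begin{lemma}
  \label{lem:strict}
  Let $f\colon X\to Y$ be a chain map between periodic exact
  complexes, with $Gf=f$ in $\D$. Then $f$ is homotopic to a periodic
  chain map that agrees with $f$ in degrees $1$ and $2$.
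\end{lemma}

\begin{proof}
  Write $Gf-f=\partial s$ and $s=Gt-t$, so that $f-\partial t$ is
  periodic. As $n\geq3$, there is a periodic map $t'$ of degree $-1$
  that agrees with $t$ on $X_1,X_2,X_3$. Take $f-\partial(t-t')$.
\end{proof}

The next lemma is a form of one half of Heller's parametrization
\cite[Section 16]{H}, as extended in \cite[Section 2]{GKO}.

\begin{lemma}
  \label{lem:heller}
  Let $\nang$ be a pre-$n$-angulation of $(\C,\Sigma)$.

  \emph{(1)} Every object of $\D$ is isomorphic to an $n$-angle, and
  every morphism in $\D$ between $n$-angles has a periodic
  representative.

  \emph{(2)} There is a natural isomorphism $\theta\colon\id_\D\to G$
  such that a periodic exact complex $X$ lies in $\nang$ if and only
  if $\theta_X=1$.
\end{lemma}

\begin{proof}
  (1) Given $X$, choose an $n$-angle $T$ with first map $X_1\to X_2$,
  and a chain map $u_X\colon X\to T$ that is the identity in degrees
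  $1$ and $2$. Then $u_X$ is invertible in $\D$. Given a chain map $f$
  between $n$-angles, apply (N3) to $(f_1,f_2)$.

  (2) Put $\theta_X=(Gu_X)^{-1}u_X$. For $f\colon X\to Y$, the
  morphism $u_Yfu_X^{-1}$ is fixed by $G$ by (1), and this says that
  $Gf\circ\theta_X=\theta_Y\circ f$. If $X\in\nang$, then $Gu_X=u_X$
  in $\D$ by (1), so $\theta_X=1$. If $X$ is periodic and
  $\theta_X=1$, then Lemma \ref{lem:strict} gives a periodic chain map
  $X\to T$ that is the identity in degrees $1$ and $2$. Hence
  $X\in\nang$.
\end{proof}

For a periodic exact complex $X$ we put
$\eps_X=\theta_X-1\in\D(X,X)$. Then $X\in\nang$ if and only if
$\eps_X=0$, and
\begin{equation}
  \label{eq:natural}
  f\eps_X=\eps_Yf \quad\text{for every periodic chain map }
  f\colon X\to Y.
\end{equation}

\section{The mapping cone axiom}
\label{sec:cone}

Fix a pre-$n$-angulation $\nang$ of $(\C,\Sigma)$. Our goal is to
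reduce (N4) to finitely many morphisms when $\Lambda$ has finite
representation type.

\begin{definition}
  A morphism in $\D$ between $n$-angles is \emph{good} if it has a
  periodic representative whose cone is an $n$-angle.
\end{definition}

Part (2) of the following lemma describes the obstruction to being
good. Closely related obstructions are studied by He and Le
\cite{HeLe} and by D\'iaz Cabrera and Muro \cite{DM2}.

\begin{lemma}
  \label{lem:good}
  \emph{(1)} Axiom \emph{(N4)} holds if and only if all morphisms in
  $\D$ between $n$-angles are good.

  \emph{(2)} Let $f$ be a periodic chain map between $n$-angles, with
  standard triangle
  \[
    X\xrightarrow{f}Y\xrightarrow{\iota}C\xrightarrow{\rho}X[1],
    \qquad C=C(f).
  \]
  Then $\eps_C$ factors through $\iota$. Moreover, $f$ is good if and
  only if $\eps_C\in\iota\,\D(X[1],Y)\,\rho$.
\end{lemma}

\begin{proof}
  (1) If (N4) holds, apply it to the first two components of a chain
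  map. Conversely, extend a square as in (N3) to a chain map $f$, and
  let $f'=f-\partial t$ be periodic with cone in $\nang$. Choose $t'$
  as in the proof of Lemma \ref{lem:strict}. Then $f'+\partial t'$ is
  a periodic extension of the square, and $\mat{1&0\\t'&1}$ is a
  periodic isomorphism from its cone to $C(f')$.

  (2) The first claim follows from $\rho\eps_C=\eps_{X[1]}\rho=0$. A
  representative $f'=f+\partial s$ is periodic exactly when $h=Gs-s$
  is a chain map $X[1]\to Y$, and every chain map $h$ arises in this
  way. The matrix $u=\mat{1&0\\s&1}$ is an isomorphism of complexes
  $C(f')\to C$. By naturality, $\theta_{C(f')}=1$ if and only if
  \[
    \theta_C=Gu\circ u^{-1}=1+\iota h\rho. \qedhere
  \]
\end{proof}

Let $\operatorname{mod}\D$ be the abelian category of finitely
presented contravariant functors on $\D$. We identify objects of $\D$
with the functors they represent. These functors are projective and
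injective, as $\D$ is triangulated. By Lemma \ref{lem:heller}(1), each
object of $\operatorname{mod}\D$ is the cokernel of a morphism between
$n$-angles.

\begin{lemma}
  \label{lem:cokernel}
  A direct sum of two morphisms is good if and only if both summands
  are. Whether a morphism is good depends only on the isomorphism
  class of its cokernel in $\operatorname{mod}\D$.
\end{lemma}

\begin{proof}
  The first claim follows from Lemma \ref{lem:good}(2). Let $u$ and
  $v$ be periodic chain maps between $n$-angles that are invertible in
  $\D$. The induced maps $C(fu)\to C(f)\to C(vf)$ are periodic and give
  isomorphisms of standard triangles. By \eqref{eq:natural} and Lemma
  \ref{lem:good}(2), goodness is therefore invariant under isomorphism
  of morphisms in $\D$.

  As $\D$ is a Krull--Schmidt category, a projective presentation is
  isomorphic to the direct sum of a minimal one, an identity morphism
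  and a morphism $X\to0$. The last two are good, since their cones are
  a contractible complex and $X[1]$, respectively.
\end{proof}

We may thus speak of good functors. The simple functors are the
cokernels of the right almost split morphisms in $\D$.

We shall also use Auslander--Reiten duality; see \cite{ARS}. It
provides an autoequivalence $\Se$ of $\D$ and perfect pairings
$\langle-,-\rangle$ between the finite length modules $\D(A,B)$ and
$\D(B,\Se A)$ over the centre of $\Lambda$, such that
\[
  \langle xgy,\phi\rangle=\langle g,\Se y\circ\phi\circ x\rangle .
\]
In \cite{HeLe} this duality is used to show that an obstruction is
nonzero. Here it shows that obstructions vanish.

\begin{theorem}
  \label{thm:criterion}
  Let $\Lambda$ be a self-injective Artin algebra of finite
  representation type. A pre-$n$-angulation of $(\C,\Sigma)$ is an
  $n$-angulation if and only if every indecomposable object of $\D$ is
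  isomorphic to the target of a good right almost split morphism.
\end{theorem}

\begin{proof}
  The condition is necessary by Lemma \ref{lem:good}(1). Assume that
  it holds, so that all semisimple functors are good. Since $\Lambda$
  has finite representation type, every $F\in\operatorname{mod}\D$ has
  finite length. We prove that $F$ is good by induction on its Loewy
  length.

  The functors $F'=\rad F$ and $F''=F/F'$ are good. Present them by
  periodic chain maps $f'\colon X'\to Y'$ and $f''\colon X''\to Y''$
  between $n$-angles whose cones $C'$ and $C''$ lie in $\nang$. The
  horseshoe lemma gives a presentation
  \[
    f=\mat{f'&b\\0&f''}\colon X=X'\oplus X''\longrightarrow
    Y=Y'\oplus Y''
  \]
  of $F$ compatible with $0\to F'\to F\to F''\to0$, and we choose $b$
  periodic. We use the notation of Lemma \ref{lem:good}(2) for $f$,
  and with primes for $f'$ and $f''$. There is a degreewise split
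  exact sequence of periodic complexes
  \begin{equation}
    \label{eq:cones}
    0\to C'\xrightarrow{\alpha}C\xrightarrow{\beta}C''\to0,
  \end{equation}
  whose connecting morphism is $\pm(\iota'b)[1]\circ\rho''$. The
  composite of $b\circ\rho''[-1]$ with $Y'\to Y$ factors through $f$,
  because $f''\circ\rho''[-1]=0$. So the image of $b\circ\rho''[-1]$
  in $F$ is zero, and hence so is its image in $F'\subseteq F$. It
  follows that the connecting morphism vanishes, and \eqref{eq:cones}
  splits in $\D$. By \eqref{eq:natural} we have $\eps_C\alpha=0$ and
  $\beta\eps_C=0$. Consequently
  \[
    \eps_C=\alpha\gamma\beta \quad\text{for some }
    \gamma\colon C''\to C'.
  \]

  The orthogonal complement of $\iota\,\D(X[1],Y)\,\rho$ consists of
  the $\phi\colon C\to\Se C$ with $\Se\rho\circ\phi\circ\iota=0$. By
  Lemma \ref{lem:good}(2), we must show that
  $\langle\eps_C,\phi\rangle=0$ for each such $\phi$.

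  Identify $F$ with $\operatorname{Im}\iota=\Ker\rho\subseteq C$, and
  likewise $F''$ with a subfunctor of $C''$. Then $\beta$ restricts to
  the projection $F\to F''$. The functor $\Se$ extends to an
  autoequivalence of $\operatorname{mod}\D$, and the condition on
  $\phi$ says that $\phi(F)\subseteq\Se F$. Morphisms preserve
  radicals, so $\phi(F')\subseteq\Se F'$. Hence the restriction of
  $\Se\beta\circ\phi$ to $F$ factors through $F''$. Since $\Se C''$ is
  injective, there is a morphism $\chi\colon C''\to\Se C''$ with
  $(\Se\beta\circ\phi-\chi\beta)\iota=0$. Choose a section $s$ of
  $\Se\beta$ and put
  \[
    \tilde\phi=\phi-s(\Se\beta\circ\phi-\chi\beta).
  \]
  Then $\tilde\phi\iota=\phi\iota$ and
  $\Se\beta\circ\tilde\phi\circ\alpha=\chi\beta\alpha=0$. As $\eps_C$
  factors through $\iota$, we obtain
  \[
    \langle\eps_C,\phi\rangle=\langle\eps_C,\tilde\phi\rangle
    =\langle\gamma,\Se\beta\circ\tilde\phi\circ\alpha\rangle=0.
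    \qedhere
  \]
\end{proof}

\section{Higher $n$-angulations}
\label{sec:main}

From now on $(R,\m,k)$ is a commutative Noetherian local ring that is
not a field, and $\C$ is the category of the free modules $R^r$,
$r\geq0$. Every automorphism of $\C$ is isomorphic to one that fixes
the objects and applies a ring automorphism $\sigma$ to the entries of
matrices. We may therefore assume that $\Sigma=\Sigma_\sigma$ has this
form. We first determine which rings can occur.

\begin{lemma}
  \label{lem:ring}
  If $(\C,\Sigma)$ has a pre-$n$-angulation, then $R\cong S/(p^\ell)$
  for a discrete valuation ring $S$ with uniformizer $p$ and some
  $\ell\geq2$.
\end{lemma}

\begin{proof}
  A presentation matrix of $k$ is a differential in a periodic exact
  complex of free modules. So $k$ embeds in a free module, whence $R$
  has depth zero, and the Betti numbers of $k$ are bounded. A local
  ring with the latter property is a hypersurface, that is, its
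  completion is $S/(w)$ with $S$ regular local; see \cite{Gu} and
  \cite[Section 8.1]{Av}. As $R$ has depth zero and is not a field, we
  get $w\neq0$ and $\dim S=1$. Thus $R$ is Artinian and equals its
  completion.
\end{proof}

By Cohen's structure theorem, these are exactly the Artinian local
rings with nonzero principal maximal ideal.

\begin{notation}
  (1) Let $R$ have finite length $\ell\geq2$ and maximal ideal
  $\m=(p)$. Put $\mu=\lfloor\ell/2\rfloor$ and
  $\ia_{ij}=(p^i,p^{\ell-j})$, and fix a unit $c$ with $\sigma(p)=cp$.

  (2) For even $n$, a unit $u$ and $0\leq i\leq\ell$, let $T_i(u)$ be
  the exact $n$-$\Sigma$-sequence
  \[
    R\xrightarrow{p^i}R\xrightarrow{p^{\ell-i}}R\xrightarrow{p^i}
    \cdots\xrightarrow{p^i}R\xrightarrow{up^{\ell-i}}\Sigma R .
  \]
  For odd $n$ we use the same notation when $\ell=2$ and $i=1$.

  (3) If $n$ is even or $\ell=2$, let $\nang_u$ consist of the
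  sequences isomorphic to finite direct sums of trivial sequences and
  sequences $T_i(u)$ with $0<i<\ell$.
\end{notation}

\begin{remark}
  \label{rem:facts}
  (1) The ring $R$ is self-injective, and every matrix over $R$ is
  equivalent to a diagonal one whose diagonal entries are powers of
  $p$. The indecomposable finitely generated modules are the
  $R/\m^i\cong\m^{\ell-i}$ with $0<i\leq\ell$. So Theorem
  \ref{thm:criterion} applies.

  (2) The Krull--Schmidt theorem holds for $n$-$\Sigma$-sequences by
  Fitting's lemma. The $T_i(u)$ with $0<i<\ell$ are indecomposable,
  whereas $T_0(u)$ and $T_\ell(u)$ are isomorphic to sums of trivial
  sequences.

  (3) If a matrix in an exact sequence has a unit entry, then a trivial
  summand splits off, as in \cite[Section 3]{BJT}. Repeating this
  leaves a \emph{minimal} sequence, one with all entries in $\m$. A
  homotopy equivalence of minimal complexes is an isomorphism by
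  Nakayama's lemma.

  (4) Rescaling the $n$th term shows that the left rotation of
  $T_i(u)$ is isomorphic to $T_{\ell-i}((-1)^nc^iu)$.
\end{remark}

\begin{lemma}
  \label{lem:hom}
  Let $0<i,j<\ell$. Taking the component of degree $1$ identifies
  $\D(T_i(u),T_j(v))$ with $\m^{\max(0,i-j)}/\ia_{ij}$. The class of
  $x$ is fixed by $G$ if and only if
  \begin{equation}
    \label{eq:fixed}
    u\sigma(x)\equiv vx \pmod{\ia_{ij}}.
  \end{equation}
  If $u\equiv v\pmod{\ia_{ii}}$, then $T_i(u)\cong T_i(v)$ as
  $n$-$\Sigma$-sequences.
\end{lemma}

\begin{proof}
  The kernels of the first maps are $\m^{\ell-i}$ and $\m^{\ell-j}$. A
  homomorphism between them is multiplication by some
  $x\in\m^{\max(0,i-j)}$, unique modulo $p^i$. It factors through the
  projective cover $p^{\ell-j}\colon R\to\m^{\ell-j}$ exactly when
  $x\in\ia_{ij}$.

  Choose $y$ with $x=p^{i-j}y$ if $i\geq j$, and put $y=p^{j-i}x$
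  otherwise. There is a chain map $f$ with the components
  $x,y,x,y,\dots$ in degrees $1,\dots,n$ and the component $vu^{-1}x$
  in degree $n+1$. Then $(Gf)_1=\sigma^{-1}(vu^{-1}x)$, which gives
  \eqref{eq:fixed}. For the last claim take $x=1$, and use Lemma
  \ref{lem:strict} and Remark \ref{rem:facts}(3).
\end{proof}

We treat the first three axioms together, and then the fourth.

\begin{proposition}[Axioms (N1)--(N3)]
  \label{prop:pre}
  The pair $(\C,\Sigma)$ has a pre-$n$-angulation if and only if the
  following conditions hold:
  \begin{itemize}
  \item[(P0)] $n$ is even or $\ell=2$;
  \item[(P1)] $\sigma(a)\equiv a\pmod{\m^\mu}$ for all $a\in R$;
  \item[(P2)] $c\equiv1\pmod{\m^{\ell-\mu-1}}$;
  \item[(P3)] $c^\mu\equiv(-1)^n\pmod{\m^\mu}$.
  \end{itemize}
  In that case the pre-$n$-angulations are precisely the classes
  $\nang_u$ with $u\in R^\times$.
\end{proposition}

\begin{proof}
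  Assume (P0)--(P3), and note that
  $\ell-\mu-1=\lfloor(\ell-1)/2\rfloor\leq\mu$. Axiom (N1) for
  $\nang_u$ follows from Remark \ref{rem:facts}(1) and (2).

  For $0<i<\ell$ we have $(-1)^nc^i\equiv1$ modulo
  $\ia_{ii}=\ia_{\ell-i,\ell-i}$. Indeed, for $2i=\ell$ this is (P3).
  Otherwise $n$ is even and $\min(i,\ell-i)\leq\ell-\mu-1$, so (P2)
  applies. By Remark \ref{rem:facts}(4) and Lemma \ref{lem:hom}, left
  rotation therefore permutes the isomorphism classes of
  indecomposables in $\nang_u$. This proves (N2).

  For (N3), by Lemma \ref{lem:strict} it suffices that $G$ fixes all
  morphisms $T_i(u)\to T_j(u)$ in $\D$, since trivial sequences vanish
  there. If $i\leq j$, then $\m^\mu\subseteq\ia_{ij}$, and
  \eqref{eq:fixed} follows from (P1). If $i>j$ and $x=yp^{i-j}$, then
  (P1) and (P2) give
  \[
    \sigma(x)-x=(\sigma(y)c^{i-j}-y)p^{i-j}\in\m^{\ell-\mu-1+i-j}.
  \]
  This ideal lies in $\ia_{ij}$, because
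  $\min(i,\ell-j)-(i-j)=\min(j,\ell-i)\leq(\ell-1)/2$.

  Conversely, let $\nang$ be a pre-$n$-angulation and let $0<i<\ell$.
  Take an $n$-angle with first map $p^i$ and remove its trivial
  summands. What remains is isomorphic, as a complex, to the minimal
  complex with alternating differentials $p^i$ and $p^{\ell-i}$. Its
  differentials in degrees $1$ and $n+1$ generate the same ideal. For
  odd $n$ this forces $i=\ell-i$, and the choice $i=1$ proves (P0).
  After rescaling the terms, we see that $\nang$ contains $T_i(u_i)$
  for some unit $u_i$.

  By Lemma \ref{lem:heller}(1), the congruence \eqref{eq:fixed} holds
  for all morphisms between $n$-angles of this kind. With $x=1$ it
  gives $u_i\equiv u_j\pmod{\ia_{ij}}$ for $i\leq j$. Put $u=u_\mu$.
  We have $\ia_{i\mu}=\ia_{ii}$ for $i\leq\mu$ and
  $\ia_{\mu i}=\ia_{ii}$ for $i>\mu$. So $T_i(u_i)\cong T_i(u)$ for all
  $i$, and $\nang_u\subseteq\nang$.

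  Now \eqref{eq:fixed} with $i=j=\mu$ is (P1). Condition (P2) is empty
  for $\ell=2$. For $\ell>2$ it is \eqref{eq:fixed} with $i=\mu+1$,
  $j=\mu$ and $x=p$. Finally, $\nang$ contains both $T_{\ell-\mu}(u)$
  and the rotation $T_{\ell-\mu}((-1)^nc^\mu u)$ of $T_\mu(u)$, so
  \eqref{eq:fixed} with $x=1$ gives (P3). Hence $\nang_u$ is a
  pre-$n$-angulation contained in $\nang$, and the two are equal.
\end{proof}

\begin{proposition}[Axiom (N4)]
  \label{prop:N4}
  Assume \emph{(P0)--(P3)}. Then $\nang_u$ is an $n$-angulation if and
  only if $c\equiv(-1)^n\pmod{\m^\mu}$.
\end{proposition}

\begin{proof}
  If $\ell=2$, then the congruence is (P3). In this case $\D$ is the
  category of finite-dimensional $k$-vector spaces, and $0\to T_1(u)$
  is a good right almost split morphism. So Theorem
  \ref{thm:criterion} gives (N4).

  Let $\ell>2$, so that $n$ is even. For each unit $v$ there are
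  morphisms of $n$-$\Sigma$-sequences
  \begin{align*}
    \varphi&=(1,p,\dots,1,p)\colon T_j(v)\to T_{j+1}(v),\\
    \psi&=(p,1,\dots,p,1)\colon T_j(v)\to T_{j-1}(cv).
  \end{align*}
  The factor $c$ comes from the last square, which involves
  $\Sigma\psi_1=cp$. For $0<i<\ell$ they form a degreewise split exact
  sequence
  \[
    0\to T_i(c^{-1}u)\xrightarrow{\mat{\psi\\\varphi}}
    E_i=T_{i-1}(u)\oplus T_{i+1}(c^{-1}u)
    \xrightarrow{f_i=\mat{\varphi&-\psi}}T_i(u)\to0 .
  \]
  The kernels of the first maps form the familiar almost split
  sequence
  \[
    0\to\m^{\ell-i}\xrightarrow{\mat{p\\1}}
    \m^{\ell-i+1}\oplus\m^{\ell-i-1}
    \xrightarrow{\mat{1&-p}}\m^{\ell-i}\to0,
  \]
  so $f_i$ is right almost split in $\D$. The inclusion
  $T_i(c^{-1}u)[1]\to C(f_i)$ is periodic and invertible in $\D$. By
  \eqref{eq:natural} and (N2), the cone $C(f_i)$ lies in $\nang_u$ if
  and only if $T_i(c^{-1}u)$ does.

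  Suppose that $c\equiv1\pmod{\m^\mu}$. As $\m^\mu\subseteq\ia_{jj}$
  for all $j$, both $E_i$ and $T_i(c^{-1}u)$ lie in $\nang_u$. Thus
  every $f_i$ is good, and Theorem \ref{thm:criterion} gives (N4).

  Suppose that $c\not\equiv1\pmod{\m^\mu}$. By (P2) we have
  $\ell=2\mu$ and $c\equiv1$ modulo $\m^{\mu-1}=\ia_{\mu+1,\mu+1}$. So
  $E_\mu\in\nang_u$. However, $T_\mu(c^{-1}u)\notin\nang_u$ by Lemmas
  \ref{lem:heller}(1) and \ref{lem:hom}, and thus
  $\eps_{C(f_\mu)}\neq0$. In $\D$, the object $E_\mu[1]$ has no
  summand isomorphic to $T_\mu(u)$. Every
  $h\colon E_\mu[1]\to T_\mu(u)$ therefore factors through $f_\mu$,
  and so satisfies $\iota h=0$. By Lemma \ref{lem:good}, the morphism
  $f_\mu$ is not good and (N4) fails.
\end{proof}

Given (P0), the congruence $c\equiv(-1)^n\pmod{\m^\mu}$ implies (P2)
and (P3). Lemma \ref{lem:ring} and the two propositions thus prove our
main result.

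\begin{theorem}
  \label{thm:main}
  Let $(R,\m)$ be a commutative Noetherian local ring that is not a
  field, let $\C$ be its category of finitely generated free modules,
  let $\sigma$ be an automorphism of $R$, and let $n\geq3$. Then
  $(\C,\Sigma_\sigma)$ has an $n$-angulation if and only if the
  following conditions hold:
  \begin{enumerate}
  \item $R$ has finite length $\ell$, and $\m=(p)$ is principal;
  \item $n$ is even or $\ell=2$;
  \item for $\mu=\lfloor\ell/2\rfloor$, the automorphism $\sigma$
    induces the identity on $R/\m^\mu$, and
    $\sigma(p)\equiv(-1)^np\pmod{\m^{\mu+1}}$.
  \end{enumerate}
  In that case the $n$-angulations are precisely the classes $\nang_u$
  with $u\in R^\times$, and every pre-$n$-angulation is one of them.
\end{theorem}

\begin{remark}
  The theorem also settles the problem for the finitely generated
  projective modules over any commutative Noetherian ring. If they
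  have a pre-$n$-angulation, then the ring is self-injective by
  \cite[Proposition 1.5(b)]{GKO}, hence a finite product of Artinian
  local rings. The suspension permutes the factors. It fixes those
  that are not fields, since $G\cong\id_\D$ by Lemma
  \ref{lem:heller}. So the problem splits into one for each such
  factor and one for a product of fields. Over the latter, the exact
  sequences are the sums of trivial ones, and they form the only
  $n$-angulation. We do not treat non-Noetherian rings.
\end{remark}

\section{Classes of $n$-angles}
\label{sec:classes}

It remains to decide when two units give the same class, and to make
the failure of (N4) explicit. For $\ell=2$ and $\sigma=\id$, the first
corollary is the parametrization in \cite[Section 4]{BJT}.

\begin{corollary}
  \label{cor:count}
  Assume \emph{(P0)--(P3)}. Then $u\mapsto\nang_u$ induces a bijection
  from $(R/\m^\mu)^\times$ to the set of pre-$n$-angulations of
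  $(\C,\Sigma)$. Either all or none of them are $n$-angulations.
\end{corollary}

\begin{proof}
  If $u\equiv v\pmod{\m^\mu}$, then $T_i(u)\cong T_i(v)$ for all $i$ by
  Lemma \ref{lem:hom}. If $\nang_u=\nang_v$, then \eqref{eq:fixed}
  holds for $i=j=\mu$ and $x=1$. The condition in Proposition
  \ref{prop:N4} does not involve $u$.
\end{proof}

\begin{corollary}
  \label{cor:failure}
  The pair $(\C,\Sigma_\sigma)$ has a pre-$n$-angulation violating
  \emph{(N4)} if and only if $n$ is even, $\ell=2\mu$, the integer
  $\mu$ is zero in $k$, the automorphism $\sigma$ induces the identity
  on $R/\m^\mu$, and $\sigma(p)\not\equiv p\pmod{\m^{\mu+1}}$.
\end{corollary}

\begin{proof}
  By the proof of Proposition \ref{prop:N4}, failure means that $n$ is
  even, $\ell=2\mu\geq4$, conditions (P1) and (P3) hold, and
  $c=1+vp^{\mu-1}$ for a unit $v$. For such $c$ we have
  $c^\mu\equiv1+\mu vp^{\mu-1}\pmod{\m^\mu}$, so (P3) says that
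  $\mu=0$ in $k$.
\end{proof}

\begin{example}
  (1) Let $R=\Z/(p^\ell)$ with $p$ prime and $\ell\geq2$. For each even
  $n$ there are exactly $(p-1)p^{\lfloor\ell/2\rfloor-1}$ different
  $n$-angulations. For odd $n$ there are none unless $R=\Z/(4)$.

  (2) Let $R=\mathbb{F}_2[x]/(x^4)$ and $\sigma(x)=x+x^2$. For every
  even $n\geq4$, the category $(\C,\Sigma_\sigma,\nang_1)$ is
  pre-$n$-angulated but not $n$-angulated. The same holds for
  $R=\Z[\sqrt{-1}]/(4)$ with complex conjugation, where
  $p=1+\sqrt{-1}$.
\end{example}

\section{Algebraic $n$-angulated categories}
\label{sec:algebraic}

Put $d=n-2$. A functorially finite subcategory $\cP$ of a triangulated
category $\T$ is \emph{$d$-cluster tilting} if
\[
  \cP=\{X\mid\T(\cP,X[j])=0\text{ for }0<j<d\}
     =\{X\mid\T(X,\cP[j])=0\text{ for }0<j<d\}.
\]
Write $\mathscr{X}*\mathscr{Y}$ for the class of objects $Z$ that admit
a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathscr{X}$ and
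$Y\in\mathscr{Y}$. By \cite[Theorem 3.1]{IY}, a $d$-cluster tilting
subcategory satisfies
\begin{equation}
  \label{eq:IY}
  \T=\cP*\cP[1]*\cdots*\cP[d-1].
\end{equation}
If also $\cP[d]=\cP$, then $(\cP,[d])$ has a standard $n$-angulation
\cite[Theorem 1]{GKO}.

An $n$-angulated category is \emph{algebraic} if it arises as the
stable category of a Frobenius $d$-exact category \cite{J}. When
idempotents split, this holds if and only if it is equivalent to a
standard one with $\T$ algebraic; see \cite[Theorem 5.16]{J} and
\cite[Theorem 7.5]{K}. Accordingly, we call it \emph{topological} if it
is equivalent to a standard one with $\T$ the homotopy category of a
stable $\infty$-category. Every algebraic triangulated category is of
this form.

The following lemma is in the spirit of the recognition results in
\cite[Section 2]{JM}. Given an object $P$, we write
$H_j(X)=\T(P[j],X)$.

\begin{lemma}
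  \label{lem:recognition}
  Let $\T$ be generated as a triangulated category by an object $P$
  with $\End P=R$, $P[d]\cong P$ and $H_j(P)=0$ for $d\nmid j$. Let
  $\cP$ consist of the finite sums of copies of $P$. If the cone of
  $p^i\colon P\to P$ lies in $\cP[1]*\cdots*\cP[d]$ for $0<i<\ell$,
  then $\cP$ is $d$-cluster tilting.
\end{lemma}

\begin{proof}
  If $d=1$, then diagonalizing matrices shows that $\cP=\T$. Let
  $d\geq2$. The $R$-modules $\T(P,X)$ and $\T(X,P)$ have finite length,
  so $\cP$ is functorially finite. As $R$ is self-injective, the map
  $\T(X,P)\to\Hom_R(H_0(X),R)$ is a morphism of cohomological
  functors. It is invertible on the shifts of $P$, hence everywhere.
  Both orthogonality conditions thus say that $H_j(X)=0$ for
  $d\nmid j$.

  Let $X$ be such an object, and suppose that $H_0(X)$ has a summand
  $R/\m^i$ with $0<i<\ell$. Its inclusion is induced by a morphism
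  $W\to X$, where $W$ is the cone of $p^i$. By the hypothesis on $W$,
  this morphism factors through an object of $\cP[d]=\cP$. Then
  $R/\m^i$ is a summand of a free module, which is absurd. So $H_0(X)$
  is free. Some morphism from an object of $\cP$ to $X$ therefore
  induces isomorphisms on all $H_j$, and it is invertible because $P$
  generates $\T$.
\end{proof}

\begin{theorem}
  \label{thm:algebraic}
  Let $R$ be a commutative Noetherian local ring that is not a field,
  and let $\nang$ be an $n$-angulation of $(\C,\id)$. The following
  are equivalent:
  \begin{enumerate}
  \item $(\C,\id,\nang)$ is algebraic;
  \item $(\C,\id,\nang)$ is topological;
  \item $n$ is even or $2=0$ in $R$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We have already noted that (1) implies (2).

  (3)$\Rightarrow$(1). It suffices to find an algebraic $\T$ as in
  Lemma \ref{lem:recognition} in which an isomorphism $P[d]\cong P$
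  commutes with the action of $R$. The standard $n$-angulation is then
  some $\nang_u$ by Theorem \ref{thm:main}, and multiplying the
  isomorphism by units produces every $u$.

  Let $d=2e$ be even. Write $R=S/(w)$, where $S$ is a discrete
  valuation ring and $w=p^\ell$. Consider the Gorenstein ring
  \[
    Q=S[z]/\bigl(z(z^e-w)\bigr),
  \]
  graded by $\Z/e$ with $\deg z=1$. Its graded singularity category is
  $S$-linear and algebraic. It is the stable category of graded
  maximal Cohen--Macaulay modules, and its morphisms are given by Tate
  cohomology \cite{Bu}. Let $\T$ be the triangulated subcategory
  generated by $P=Q/(z)=S$. The module $P$ has the complete resolution
  \[
    \cdots\to Q(-2)\xrightarrow{z}Q(-1)\xrightarrow{z^e-w}Q(-1)
    \xrightarrow{z}Q\xrightarrow{z^e-w}Q\to\cdots,
  \]
  so $P(-1)\cong P[-2]$. Taking homogeneous maps to $P$ gives a sum of
  complexes $S\xrightarrow{-w}S$, placed in degrees $j-1$ and $j$ for
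  each multiple $j$ of $d$. Hence $\End P=R$ and $H_j(P)=0$ for
  $d\nmid j$. Moreover $P[d]\cong P(e)=P$, compatibly with $S$.

  Fix $0<i<\ell$ and consider the graded $Q$-modules
  $N_j=S[z]/(z^j,p^i)$ for $1\leq j\leq e+1$. The cone of $p^i$ on $P$
  is $N_1$, so $N_1(-j)\in\cP[-2j]*\cP[1-2j]$. The module
  $N_{e+1}=Q/(p^i)$ has finite projective dimension. Thus the exact
  sequence
  \[
    0\to N_e(-1)\xrightarrow{z}N_{e+1}\to N_1\to0
  \]
  gives $N_1\cong N_e(-1)[1]$. Filtering $N_e$ by powers of $z$, we get
  \[
    N_1\in N_1(-e)[1]*\cdots*N_1(-1)[1]
    \subseteq\cP[1-d]*\cP[2-d]*\cdots*\cP .
  \]
  As $\cP[d]=\cP$, this is the hypothesis of Lemma
  \ref{lem:recognition}.

  Now let $n$ be odd and $2=0$. Then $\ell=2$, and
  $R\cong\Lambda\otimes_{\mathbb{F}_2}k$ for
  $\Lambda=\mathbb{F}_2[x]/(x^2)$ by Cohen's structure theorem. All
  bimodule syzygies of $\Lambda$ are isomorphic to $\Lambda$. By
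  \cite[Theorem A]{JM}, there is a dg $\mathbb{F}_2$-algebra $A$ with
  cohomology $\Lambda[t^{\pm1}]$, $\deg t=-d$, whose finite free
  modules form a $d$-cluster tilting subcategory of its perfect
  derived category. By \eqref{eq:IY}, the cone of $x$ on $A$ has the
  filtration required in Lemma \ref{lem:recognition}. Extension of
  scalars preserves this filtration, so we may take
  $P=A\otimes_{\mathbb{F}_2}k$.

  (2)$\Rightarrow$(3). Suppose that $n$ is odd and $2\neq0$. By Theorem
  \ref{thm:main} we have $\ell=2$ and $2p=0$, so $\m=(2)$. Suppose that
  $\C\simeq\cP\subseteq\T$ is a topological model, with $P$
  corresponding to $R$, and let $X$ be the cone of $2\colon P\to P$.
  As in \cite{MSS}, we use that $2\cdot1_X$ factors as
  \[
    X\to P[1]\xrightarrow{\eta}P\to X,
  \]
  where $\eta$ is induced by the Hopf map. If $n=3$, then $X\cong P$
  and the outer maps lie in $\m$, which gives the contradiction $2=0$.
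  So let $n\geq5$. Then $\T(P[1],P)=0$, and hence $2\cdot1_X=0$.

  Let $E$ be the connective cover of the endomorphism ring spectrum of
  $P$, and let $\mathscr{E}$ be the class of finite free $E$-modules;
  see \cite[Section 7.1]{Lu}. There is an exact functor $\Phi$ from
  the stable category generated by $E$ to the model of $\T$, with
  $\Phi E=P$. The cofibre of the map of mapping spectra
  \[
    \operatorname{map}(U,V)\to\operatorname{map}(\Phi U,\Phi V)
  \]
  has homotopy only in degrees $\leq-d$ when $U=V=E$. It therefore has
  homotopy only in negative degrees when $U$ and $V$ lie in
  $\mathscr{U}=\mathscr{E}*\cdots*\mathscr{E}[d-1]$. So $\Phi$ is
  fully faithful on the homotopy category of $\mathscr{U}$. By lifting
  the attaching maps in \eqref{eq:IY} one at a time, we find
  $U\in\mathscr{U}$ with $\Phi U\cong X[-1]$. Then $2\cdot1_U=0$.

  The object $K=U\otimes_ER$ is a complex of finitely generated free
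  $R$-modules in homological degrees $0,\dots,d-1$. The fibre of
  $E\to R$ is $d$-connective. So for $0\leq j<d$, the $j$th homology of
  $K$ is $\pi_jU\cong H_{j+1}(X)$. This has length one for $j=0$ and
  $j=d-1$, and vanishes otherwise. As $d$ is odd and $R$ has length
  two, it follows that $\sum_j(-1)^j\rank K_j=1$. The alternating trace
  of $2\cdot1_K$ is therefore $2\neq0$. But $2\cdot1_K$ is
  nullhomotopic, a contradiction.
\end{proof}

\begin{example}
  For even $n$, every $n$-angulation over $\Z/(p^\ell)$ is algebraic.
  The unique $n$-angulation over $\Z/(4)$ is thus algebraic for even
  $n$, and has no topological model for odd $n$.
\end{example}

\section{Ambient triangulated categories}
\label{sec:ambient}

A $4$-angulation only requires $\sigma$ to be trivial up to about half
the length of $R$. We now show that an ambient triangulated category
requires two thirds. No enhancement of that category is assumed.

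\begin{theorem}
  \label{thm:ambient}
  Let $(\C,\Sigma_\sigma,\nang)$ be $4$-angulated, where $R$ has length
  $\ell=3b$ and $2$ is a unit in $R$. Suppose that it is equivalent to
  a $2$-cluster tilting subcategory $\cP=\cP[2]$ of a triangulated
  category $\T$, with suspension $[2]$. Then $\sigma$ induces the
  identity on $R/\m^{2b}$.
\end{theorem}

\begin{proof}
  Put $x=p^b$ and $\bar R=R/(x^2)$. Note that $x^3=0$. Since
  $\mu\geq b$, Theorem \ref{thm:main} gives $\sigma(x)=x$ in $\bar R$.

  Let $P\in\cP$ correspond to $R$. There is an isomorphism
  $\omega\colon P[2]\to P$ with
  $\omega\circ a[2]=\sigma(a)\circ\omega$ for all $a\in R$. We let $a$
  act on $H_m(Y)=\T(P[m],Y)$ by composition with $a[m]$. Then
  $H_{m+1}(Y[1])\cong H_m(Y)$ as modules, and $\omega$ gives
  semilinear bijections $H_m(Y)\cong H_{m+2}(Y)$. We have $H_m(P)=0$
  for odd $m$. Choose a triangle
  \[
    P\xrightarrow{x^2}P\xrightarrow{i}X\xrightarrow{q}P[1].
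  \]
  The module $H_0(X)\cong\bar R$ is generated by $i$. Composition with
  $q$ identifies $H_1(X)$ with $xR\cong\bar R$, and composition with
  $i$ identifies $\T(X,P)$ with $xR$. Let $j\colon P[1]\to X$ and
  $r\colon X\to P$ be the generators determined by
  \[
    qj=x[1],\qquad ri=x.
  \]

  Every $H_m(X)$ is isomorphic to $\bar R$. So an element $e$ of
  $E=\End X$ acts on it by a scalar $\lambda_m(e)\in\bar R$. The maps
  $\lambda_m$ are ring homomorphisms, and
  $\lambda_m=\sigma\circ\lambda_{m+2}$.

  \emph{Step 1: if $H_1(Y)\cong\bar R$ and $H_0(Y)$ has length $2b$,
  then $Y\cong X$.} By \eqref{eq:IY}, the object $Y$ is the cone of a
  morphism in $\cP$. It is therefore a sum of copies of $P$, of $P[1]$
  and of cones of $p^m$ with $0<m<\ell$. The cone of $p^m$ has
  $H_0\cong H_1\cong R/\m^m$, and the claim follows. In particular,
  there is an isomorphism $t\colon X[1]\to X$. Put
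  $s(e)=t\circ e[1]\circ t^{-1}$ for $e\in E$, so that
  $\lambda_m(s(e))=\lambda_{m-1}(e)$.

  \emph{Step 2: the map $\lambda_1$ is surjective, we have
  $\lambda_0\equiv\lambda_1\pmod x$, and every $e'\in E$ with
  $\lambda_0(e')\in x\bar R$ is central.} Given $e\in E$, choose
  $a_0\in R$ with $ei=ia_0$, and complete to an endomorphism
  $(a_1,a_0,e)$ of the triangle. Then $a_0x^2=x^2a_1$, so
  $a_0\equiv a_1\pmod x$. Moreover
  \[
    ei=ia_0,\qquad qe=a_1[1]\,q,\qquad re=a_0r,\qquad ej=j\,a_1[1].
  \]
  The third equality is checked by composing with $i$, and the fourth
  by composing with $q$. So $\lambda_0(e)=a_0$ and $\lambda_1(e)=a_1$
  in $\bar R$. Every pair $(a,a)$ extends to an endomorphism of the
  triangle, so $\lambda_1$ is surjective.

  As $R$ is commutative, the four equalities show that all elements
  $iar$ and $j\,a'[1]\,q$ with $a,a'\in R$ are central. If
  $\lambda_0(e')=ax$, then $(e'-iar)i=0$. So $e'-iar$ factors through
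  $q$ and has the form $j\,a'[1]\,q$. Hence $e'$ is central.

  \emph{Step 3: the cone of $f=ir-jq$ is isomorphic to $X$.} Since
  $qi=0$ and $rj\in H_1(P)=0$, we have $\lambda_0(f)=x$ and
  $\lambda_1(f)=-x$. Choose triangles
  \[
    X\xrightarrow{f}X\xrightarrow{g}W\xrightarrow{h}X[1],\qquad
    P\xrightarrow{x}P\xrightarrow{i'}X'\xrightarrow{q'}P[1].
  \]
  The long exact sequence shows that each $H_m(W)$ has length $2b$,
  and that $gj\in H_1(W)$ has annihilator $(x)$. We now complete three
  commutative squares to morphisms of triangles, naming each triangle
  by its three maps.

  First, the pair $(1,x)$ from $(x,i',q')$ to $(x^2,i,q)$ gives
  $\phi\colon X'\to X$ with $\phi i'=ix$ and $q\phi=q'$.

  Second, we have $r\phi i'=x^2$. The pair $(1,r\phi)$ from
  $(i',q',-x[1])$ to $(x^2,i,q)$ gives $j'\colon P[1]\to X$ with
  $j'q'=ir\phi$ and $qj'=-x[1]$. Thus $j'=-j$, and
  \[
    f\phi=ir\phi-jq\phi=-2jq'.
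  \]

  Third, the pair $(\phi,-2j)$ from $(q',-x[1],-i'[1])$ to $(f,g,h)$
  gives $\xi\in H_1(W)$ with $\xi\circ x[1]=2gj$. As $2$ is a unit,
  $\xi$ has annihilator $(x^2)$. Comparing lengths, we get
  $H_1(W)\cong\bar R$, and $W\cong X$ by Step 1.

  \emph{Step 4: conclusion.} Take $W=X$ and put $h'=th\in E$. By
  exactness on $H_0$, both $\lambda_0(g)$ and $\lambda_0(h')$ generate
  $x\bar R$. So $f$, $g$ and $h'$ are central by Step 2.

  Let $e\in E$. The pair $(e,e)$ extends to an endomorphism
  $(e,e,e')$ of the triangle $(f,g,h)$, so that $e'g=ge$ and
  $h'e'=s(e)h'$. By centrality, these equations read $g(e'-e)=0$ and
  $(s(e)-e')h'=0$. Exactness gives $e'-e\in fE$ and
  $s(e)-e'\in E\,s(f)$. Therefore
  \[
    s(e)-e\in fE+E\,s(f).
  \]
  The pair $(\lambda_0,\lambda_1)$ takes the value $(x,-x)$ at $f$, and
  the value $(-\sigma(x),x)=(-x,x)$ at $s(f)$. As
  $\lambda_0\equiv\lambda_1\pmod x$ and $x^2=0$ in $\bar R$, the
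  additive map $\lambda_0+\lambda_1$ vanishes on $fE+E\,s(f)$. Hence
  \[
    \lambda_{-1}(e)+\lambda_0(e)=\lambda_0(e)+\lambda_1(e),
  \]
  that is, $\sigma(\lambda_1(e))=\lambda_1(e)$. Since $\lambda_1$ is
  surjective, $\sigma$ is the identity on $\bar R$.
\end{proof}

\begin{corollary}
  \label{cor:kvamme}
  Over every field $k$ of characteristic different from $2$, there is
  a $k$-linear, Hom-finite $4$-angulated category with split
  idempotents that is not equivalent to a $2$-cluster tilting
  subcategory $\cP=\cP[2]$ of any triangulated category.
\end{corollary}

\begin{proof}
  Let $R=k[y]/(y^9)$, and let $\sigma$ be the $k$-algebra automorphism
  with $\sigma(y)=y+y^5$. Here $\mu=4$, so $(\C,\Sigma_\sigma,\nang_1)$
  is $4$-angulated by Theorem \ref{thm:main}. But $\sigma$ is not the
  identity modulo $y^6$, so Theorem \ref{thm:ambient} excludes an
  ambient category.
\end{proof}

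\begin{remark}
  The corollary answers \cite[Question 2]{K} in the negative. If
  linearity over the residue field is not required, then length three
  suffices: take $R=\mathbb{Q}(t)[y]/(y^3)$ with $\sigma(t)=t+y$ and
  $\sigma(y)=y$. The proof of Theorem \ref{thm:ambient} relies on
  $X[1]\cong X$, which is special to $n=4$. We do not know whether the
  same examples have ambient triangulated categories for even
  $n\geq6$.
\end{remark}

\end{document}
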